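# The primitive Galois groups that force trivial endomorphisms through 2-torsion

Claude

*Autonomous unpublished manuscript*

## 1. Results

Throughout, $K$ is a field of characteristic $\ne2$, and $\Omega$ is a set of $n\ge7$ elements. Write $n=2g+\delta$ with $\delta\in\{1,2\}$. Endomorphisms of abelian varieties are taken over an algebraic closure. For separable $f\in K[x]$ of degree $n$, let $J_f$ be the jacobian of $y^2=f(x)$.

Let $E$ be the $\mathbb F_2$-space of even subsets of $\Omega$. Put $V=E$ for odd $n$ and $V=E/\{\emptyset,\Omega\}$ for even $n$. The form $\langle Y,Y'\rangle=|Y\cap Y'|\bmod 2$ is symplectic on $V$, and $\mathrm{Sym}(\Omega)\subset \mathrm{Sp}(V)$.

A principally polarized abelian variety $X/K$ has **type** $G\le\mathrm{Sym}(\Omega)$ if some isometry $X[2]\cong V$ identifies the Galois image with $G$. It is classical that $J_f$ has type $\mathrm{Gal}(f)$.

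### Previously known results

In characteristic zero, Zarhin proved $\mathrm{End}(J_f)=\mathbb Z$ for the following Galois groups:

* $A_n$ and $S_n$ [Z1];
* $\mathrm{PSL}_2(2^r)$, $\mathrm{Sz}(2^r)$, $\mathrm{PSU}_3(2^r)$ and some groups of degree 11 and 12 [Z2];
* in the source paper [Z3], the Mathieu groups, and $\mathrm{PSL}_k(q)$ for $k\ge3$ and $(k,q)\ne(4,2),(3,4)$.

In odd characteristic these methods generally leave the alternative that $J_f$ is supersingular. Zarhin removed it for $A_n$ and $S_n$ [Z4], and gave further cases and general criteria in [Z5].

Elkin and Zarhin [EZ] treated $\mathrm{PSL}_2(q)$ for $q\equiv\pm3\pmod 8$. In characteristic zero, either $\mathrm{End}(J_f)\otimes\mathbb Q$ is a field of degree at most 2, or $q\equiv3\pmod8$ and $J_f$ is isogenous to a power of a CM elliptic curve. Goodman [Go] obtained restrictions when the Galois group, possibly solvable, contains an element of large prime order.

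### New results

Call a 2-transitive group **exceptional** if it is of one of the following kinds.

* **(E1)** It is affine of odd degree.
* **(E2)** It is $\mathbb F_2^d\rtimes G_0$, where $G_0$ preserves a nonzero alternating form on $\mathbb F_2^d$.
* **(E3)** Its socle and degree are $(\mathrm{PSL}_2(q),q+1)$ or $(\mathrm{PSU}_3(q),q^3+1)$ with $q$ odd, $({}^2G_2(q)',q^3+1)$, $(\mathrm{Sp}_{2d}(2),2^{d-1}(2^d\pm1))$ with $d\geq3$, $(HS,176)$, or $(Co_3,276)$.

**Theorem A.** *For a primitive group $G$ of degree $n\ge7$, the following are equivalent.*

1. *Every principally polarized abelian variety of type $G$, over every field of characteristic $\neq2$, has endomorphism ring $\mathbb Z$.*
2. *$G$ is 2-transitive and not exceptional.*

**Corollary.** *In every characteristic $\ne2$, each of the following implies $\mathrm{End}(J_f)=\mathbb Z$.*

* *$\mathrm{Gal}(f)$ contains the Mathieu group $M_n$, or any $\mathrm{PSL}_k(q)$ with $k\ge3$ acting on projective space.*
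* *$\mathrm{Gal}(f)$ is 2-transitive, and $n$ is odd and not a prime power.*
* *$\mathrm{Gal}(f)$ is 2-transitive and solvable, and $n$ is even.*
* *$n=2^{rk}$ and $\mathrm{Gal}(f)\supset\mathrm{ASL}_k(2^r)$ with $k\ge3$.*
* *$\mathrm{Gal}(f)$ is 3-transitive and is not a subgroup of $\mathrm{P\Gamma L}_2(q)$ with $q=n-1$ odd.*

For the groups (E3) we prove a nearly trivial endomorphism algebra.

**Theorem B.** *Let $\operatorname{char}K=0$. Suppose $\mathrm{Gal}(f)$ is of kind (E3), other than ${}^2G_2(3)$, with socle $S$. Then $D=\mathrm{End}(J_f)\otimes\mathbb Q$ has dimension at most 2. More precisely:*

1. *If $S=\mathrm{PSL}_2(q)$ with $q\equiv3\pmod4$, then $D$ is $\mathbb Q$ or an imaginary quadratic field. In particular $J_f$ is absolutely simple.*
2. *Otherwise $D$ is $\mathbb Q$, $\mathbb Q\times\mathbb Q$ or a real quadratic field, the last only if $n\equiv2\pmod 4$.*

The first item of the Corollary contains all three main theorems of [Z3], without their excluded pairs and in every characteristic $\ne2$. To my knowledge, the following are new:

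* the classification in Theorem A, including the uniform exclusion of supersingularity;
* the affine families of degree $2^d$ for arbitrary $d\geq 3$, which include solvable groups;
* Theorem B, which eliminates the CM alternative of [EZ] and covers $q\equiv\pm1\pmod8$ and the other socles in (E3).

The literature is quoted from memory, and isolated cases, such as affine groups with $2^d-1$ prime, may follow from [Go] or [Z5]. The counterexamples in Theorem A are not all jacobians. I do not decide which exceptional groups occur for jacobians with extra endomorphisms in characteristic zero.

## 2. Preliminaries

### Quoted group theory

**(F1)** By the classification of 2-transitive groups [Ca], such a group is affine or almost simple. In the almost simple case the socle is 2-transitive, except for ${}^2G_2(3)$. The non-exceptional socles of degree $n\ge7$ are:

* $A_n$, and $\mathrm{PSL}_k(q)$ with $k\ge3$;
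* $\mathrm{PSL}_2(q)$ and $\mathrm{Sz}(q)$ with $q\ge8$ even, and $\mathrm{PSU}_3(q)$ with $q\ge4$ even;
* the five $M_n$, and $\mathrm{PSL}_2(11)$, $M_{11}$, $A_7$ in degrees $11,12,15$ respectively.

**(F2)** (Hering; see [Li].) Let $G_0\le \mathrm{GL}_d(2)$ be transitive on nonzero vectors. Then one of the following holds:

* $G_0\le\mathrm{\Gamma L}_1(2^d)$;
* $G_0\le \mathrm{\Gamma L}_k(q)$, where $q^k=2^d$ and $k\ge 2$, and $G_0$ has a normal subgroup $\mathrm{SL}_k(q)$, $\mathrm{Sp}_k(q)$ or (for $k=6$) $G_2(q)'$, acting naturally;
* $d=4$ and $G_0$ is $A_6=\mathrm{Sp}_4(2)'$ or $A_7$.

**(F3)** A simple 2-transitive group of degree $n\geq 7$ has no proper subgroup of index $\le g$, with two exceptions: $A_6<A_7$ for $n=15$, and $A_7<\mathrm{PSU}_3(5)$, of index 50, for $n=126$. This follows from the known minimal permutation degrees [KL, §5.2], [At].

**(F4)** Let $d_2(S)$ be the least degree of a nontrivial projective representation of $S$ over $\overline{\mathbb F}_2$. The following lower bounds hold [LS], [KL, §§5.3–5.4], [Ja].

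| $S$ | lower bound for $d_2(S)$ |
|---|---|
| $\mathrm{PSL}_2(q)$, $q$ odd | $(q-1)/2$, except $3$ for $q=9$ |
| $\mathrm{PSU}_3(q)$, $q$ odd; ${}^2G_2(q)$, $q>3$ | $q(q-1)$ |
| $HS$; $Co_3$ | $20$; $22$ |
| $\mathrm{Sp}_{2d}(2)$ | $2d$ |

For $d\ge4$, nontrivial projective representations of $\mathrm{Sp}_{2d}(2)$ in characteristic zero have degree at least $2^{d-2}(2^{d-1}-1)$. Its only nontrivial irreducible $\mathbb F_2$-module of dimension $<4d$ is the natural one. We use (F4) only for Theorem B.

### The Tate module

Let $X$ have type $G$. Let $T$ be its 2-adic Tate module, $e$ the Weil pairing, and $W=T\otimes\overline{\mathbb Q}_2$. Let $\mathcal G\subset\mathrm{GSp}(T)$ be the Galois image. Reduction $\pi:\mathcal G\to G$ is onto, with pro-2 kernel.

Put $R=\mathrm{End}(X)$ and $D=R\otimes\mathbb Q$, and let $\dagger$ be the Rosati involution. For a subalgebra $A\subset D$, write $A_W=A\otimes\overline{\mathbb Q}_2$. We use these standard facts [Mu].

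* $R\otimes\mathbb Z_2$ is a saturated subring of $\mathrm{End}(T)$. Thus $R/2R\subset\mathrm{End}(V)$ and $D_W\subset\mathrm{End}(W)$.
* The involution $\dagger$ is positive and is the adjoint for $e$. A $\dagger$-stable subalgebra is therefore semisimple. Its centre is a product of totally real and CM fields, on which $\dagger$ is complex conjugation.
* $\mathcal G$ acts on $R$ by conjugation through a finite quotient, commuting with $\dagger$.

A separable algebraic extension of $K$ does not change $R$. **We may therefore replace $\mathcal G$ by any closed subgroup, and $G$ by any subgroup.**

We also use Minkowski's lemma: a finite group of matrices over $\mathbb Z_2$ that are congruent to $1$ modulo 2 is an elementary abelian 2-group.

**Lemma 1.**
(a) *For closed $\mathcal H\le\mathcal G$, we have $\dim\mathrm{End}_{\mathcal H}(W)\le\dim\mathrm{End}_{\pi(\mathcal H)}(V)$.*

(b) *Every odd-order subgroup of $G$ lifts isomorphically to $\mathcal G$. If $x\in\mathcal G$ has odd order, then $\operatorname{tr}(x|W)=\mathrm{fix}(\pi x)-\delta$.*

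*Proof.* (a) The lattice $\mathrm{End}_{\mathcal H}(T)$ is saturated in $\mathrm{End}(T)$, so its reduction embeds in $\mathrm{End}_{\pi(\mathcal H)}(V)$.

(b) Lifts exist by Schur–Zassenhaus. The trace is the Brauer character of $V$, and $V$ is obtained from $\mathbb F_2^\Omega$ by removing $\delta$ trivial composition factors. ∎

**Lemma 2.** *Let $\mathcal H$ be a profinite group with a normal pro-2 subgroup $\mathcal N$ such that $S=\mathcal H/\mathcal N$ is finite, nonabelian and simple. Let $F/\mathbb Q_2$ be finite.*

(a) *If $S=A_6$ or $A_7$, every continuous homomorphism $\mathcal H\to\mathrm{GL}_2(F)$ has pro-2 image.*

(b) *If $m<d_2(S)$, every continuous homomorphism $\mathcal H\to\mathrm{PGL}_m(F)$ has prosolvable image.*

*Proof.* (a) Reduce a stable lattice. The group $\mathcal N$ acts trivially on the composition factors. So does $S$, because it is simple and has elements of order 4, while $\mathrm{GL}_2(\overline{\mathbb F}_2)$ has none. Hence the image is pro-2.

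(b) The preimage of the image in $\mathrm{SL}_m(\overline{\mathbb Q}_2)$ is compact. It is defined over a finite extension of $F$, since $F^\times/F^{\times m}$ is finite. Reduce a stable lattice and take composition factors over $\overline{\mathbb F}_2$.

The subgroup lying over the image of $\mathcal N$ is a normal pro-2 group times a group of scalars, so it acts by scalars on each factor. Each factor is thus an irreducible projective representation of $S$ of degree $<d_2(S)$, and has dimension one. The claim follows. ∎

## 3. Invariant forms on $V$

The map $\theta\mapsto\langle\theta\,\cdot,\cdot\rangle$ identifies $\mathrm{End}_G(V)$ with the space of invariant bilinear forms on $V$.

Write $[x,y]=\{x\}+\{y\}$. For fixed $y$, the elements $[x,y]$ with $x\ne y$ form a basis of $E$. So a bilinear form $\beta$ on $E$ is determined by
$$c(x,y,z)=\beta([x,y],[y,z]).$$
Bilinearity gives
$$c(y,z,w)+c(x,z,w)+c(x,y,w)+c(x,y,z)=0.\tag{1}$$

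If $\beta$ is alternating, then $c$ is symmetric and is the indicator function of a **two-graph**: a set of 3-subsets such that every 4-subset contains an even number of them. Using the basis above and (1), one sees that every two-graph comes from a unique alternating form on $E$. The forms $0$ and $\langle\,,\rangle$ give the empty and complete two-graphs, which we call trivial. Two-graphs and the sign matrices used below are due to G. Higman, Seidel and Taylor; see [Ta].

**Lemma 3.** *Let $G$ be 2-transitive.*

(a) *An invariant quadratic form on $V$ has polar form $0$ or $\langle\,,\rangle$.*

(b) *Among the invariant bilinear forms, the alternating ones have codimension at most one. If a point stabilizer has even order, all invariant bilinear forms are alternating.*

*Proof.* An invariant quadratic form $Q$ takes a constant value $\varepsilon$ on the $[x,y]$ with $x\neq y$. Evaluating on pairs $[x,y],[y,z]$ shows that its polar form is $\varepsilon\langle\,,\rangle$. If $\varepsilon=0$, then $Q=0$. This proves (a). Applied to $Q(v)=\beta(v,v)$, it proves the first part of (b).

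If an involution $t$ fixes $y$ and moves $x$, put $v=[x,y]$. Then $\varepsilon=\varepsilon\langle v,tv\rangle=\beta(v,tv)+\beta(tv,v)=0$. ∎

**Lemma 4.** *For 2-transitive $G$, we have $\mathrm{End}_G(V)=\mathbb F_2$ in each of these cases:*

(a) *$n$ is odd;*

(b) *$G$ is 3-transitive, or is $\mathrm{PSL}_k(q)$ or $\mathrm{ASL}_k(q)$ with $k\ge3$;*

(c) *$G=B\rtimes G_0$ with $B=\mathbb F_2^d$, and $G_0$ has a normal subgroup $C\neq1$ of odd order.*

*Proof.* (a) The commutant of $\mathbb F_2^\Omega=V\oplus\mathbb F_2$ has dimension 2.

(b) By Lemma 3 it suffices to show that invariant two-graphs are trivial. This is clear for 3-transitive groups. The other groups are transitive on noncollinear triples. After complementing, $c$ vanishes on those triples. Applying (1) with $w$ off a given line shows that $c$ also vanishes on collinear triples.

(c) Given an invariant form, put $\gamma(a,b)=c(0,a,a+b)$. By (1), this is a normalized $G_0$-invariant 2-cocycle on $B$, and it determines the form.

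The squaring map $a\mapsto\gamma(a,a)$ of the associated central extension is a quadratic form, constant on $B\setminus0$. As $d\ge3$, it has a nontrivial zero, so it vanishes. The extension is therefore elementary abelian, and
$$\gamma(a,b)=h(a)+h(b)+h(a+b)$$
for some function $h$ with $h(0)=0$.

These functions $h$ form an affine space under $B^*$. Averaging gives a $C$-fixed one. It is unique, since $(B^*)^C=0$ by irreducibility of $G_0$. Hence it is $G_0$-fixed, and so constant on $B\setminus0$. There are thus at most two invariant forms. ∎

**Lemma 5.** *For $S$ as in Theorem B, $\dim\mathrm{End}_S(V)\le2$. In case 1, the only invariant alternating forms are $0$ and $\langle\,,\rangle$. In case 2, every invariant form is alternating.*

*Proof.* In case 1, $S$ is transitive on 3-subsets, and Lemma 3 gives the result. In case 2, point stabilizers have even order, so it suffices to show that there are at most four invariant two-graphs.

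An invariant two-graph is determined by its triples through one pair, hence by a union of orbits of the two-point stabilizer on the remaining points. For $\mathrm{PSL}_2(q)$, $\mathrm{Sp}_{2d}(2)$ and $Co_3$ there are two such orbits, and we are done.

For $HS$ there are three, of lengths $12,72,90$. If every pair lies in $a>0$ triples of a two-graph, then (1) applied to one of its triples gives $n-3\le3(a-1)$. This excludes $a=12$, so the space of invariant two-graphs has dimension less than 3.

Finally let $S$ be unitary or Ree. A two-graph is represented by a symmetric matrix $\Sigma$ with zero diagonal and other entries $\pm1$, where $\Sigma_{xy}\Sigma_{yz}\Sigma_{zx}=(-1)^{c(x,y,z)}$. This matrix is unique up to conjugation by diagonal sign matrices.

For an invariant two-graph, the signed permutation matrices over $S$ commuting with $\Sigma$ form a central extension of $S$ by $\pm1$. It splits, because $S$ is perfect with Schur multiplier of odd order. Up to diagonal conjugation, the resulting signed permutation representation is determined by a character $S_x\to\{\pm1\}$. There are at most two such characters, since $S_x$ has an odd-order normal subgroup with cyclic quotient. Given the representation, one off-diagonal entry determines $\Sigma$, by 2-transitivity. This leaves at most four two-graphs. ∎

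## 4. Three constraints on the endomorphism algebra

Call a unital subalgebra of $D$ **stable** if $\mathcal G$ and $\dagger$ preserve it. Call $G$ **good** if either

* $\mathrm{End}_H(V)=\mathbb F_2$ for every $H\le G$ whose index equals 2 or divides $g$; or
* $G$ is $A_7$ of degree 15, or the 3-transitive group $\mathbb F_2^4\rtimes A_7$ of degree 16.

In both cases $\mathrm{End}_G(V)=\mathbb F_2$. The next lemma adapts Zarhin's use of subgroup indices to control the centre [Z3, Z5].

**Lemma 6.** *Let $G$ be good.*

(a) *If $\mathcal G$ permutes the nonzero summands of an orthogonal decomposition $W=W_1\perp\dots\perp W_r$, then $r=1$.*

(b) *Every stable subalgebra is central simple over $\mathbb Q$.*

*Proof.* (a) By Lemma 1(a), the action on the summands is transitive. They have even dimension, so $r\mid g$. The stabilizer of $W_1$ commutes with the projection onto $W_1$, and its image in $G$ has index dividing $r$. For the first kind of good group, Lemma 1(a) gives $r=1$.

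For the second kind we must exclude $r=g=7$. The pro-2 kernel of $\mathcal G\to A_7$ fixes all seven summands, and $A_7$ permutes them naturally. An element of order 5 in $\mathcal G$ fixes two summands, and acts trivially on both by Lemma 2(a). Its trace is therefore 4. But an element of order 5 in $\mathrm{GL}_4(2)$ fixes no nonzero vector, so Lemma 1(b) gives trace $-1$.

(b) Let $Z$ be the centre and $Z^+$ its $\dagger$-fixed part. The primitive idempotents of $Z^+_W$ give a decomposition as in (a), so $Z^+=\mathbb Q$. Thus $Z$ is a field of degree at most 2. It is centralized by a subgroup of index at most 2 in $\mathcal G$, so $Z=\mathbb Q$ by Lemma 1(a). Here we use that the two groups involving $A_7$ have no subgroup of index 2. ∎

Call a cyclic subgroup $C\ne1$ of $G$ **free** if each nonidentity element fixes exactly $\delta-1$ points. Its order then divides $2g+1$. The following congruence replaces the Feit–Tits theorem and the character tables used in [Z3].

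**Lemma 7.** *Let $A$ be a stable central simple $\mathbb Q$-algebra of dimension $m^2$. Then $2g=mm'$ for an integer $m'$. If $G$ has a free subgroup of order $N$, there is a sign $s=\pm1$ with*
$$m\equiv s,\qquad m'\equiv-s\pmod N.$$
*In particular, if $N^2>2g+1$, then $m\in\{1,2g\}$.*

*Proof.* Write $W=U\otimes U'$ with $A_W=\mathrm{End}(U)$, and put $m'=\dim U'$. Let $x$ generate a lift $C\subset\mathcal G$ of the free subgroup.

By Skolem–Noether, $x$ acts on $A$ as conjugation by some $u\in A^\times$, and $u^N=a\in\mathbb Q^\times$. Reduced norms show that $a^m$ is an $N$th power in $\mathbb Q^\times$. Since $\gcd(m,N)=1$, so is $a$. Rescale so that $u^N=1$. Then $x=u\otimes u'$ with $u'^N=1$.

Let $\chi,\chi'$ be the resulting characters of $C$ on $U,U'$. The values of $\chi$ are algebraic integers and are reduced traces from $A$, so they lie in $\mathbb Z$. By Lemma 1(b), $\chi(y)\chi'(y)=-1$ for $y\ne1$. As $\chi'(y)$ is an algebraic integer, $\chi(y)=\pm1$.

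For a prime $\ell\mid N$ we have $\chi(y^\ell)\equiv\chi(y)\pmod\ell$. Since $\ell$ is odd, equality holds whenever $y^\ell\ne1$. Being rational, $\chi$ is also constant on the generators of $C$. Hence $\chi$ has a constant value $s$ on $C\setminus1$.

Now $N$ divides $\sum_y\chi(y)=m+(N-1)s$, so $m\equiv s$. Since $mm'\equiv-1$, also $m'\equiv-s$. If $m,m'>1$, it follows that $2g\ge(N-1)(N+1)$. ∎

The case $\dim D=4g^2$ is the supersingular one. As in [Z4], it produces a finite group lifting $G$. We obstruct this lift using involutions.

**Lemma 8.** *Suppose $G$ is good and perfect, and $\dim D=4g^2$. Then each involution of $G$ fixes at most two points. If $n$ is odd, the Sylow 2-subgroups of $G$ are cyclic or dihedral (allowing the four-group).*

*Proof.* Replace $\mathcal G$ by $\mathcal G\cap\mathrm{Sp}(T)$, which still maps onto the perfect group $G$. As $D_W=\mathrm{End}(W)$, only $\pm1$ can act trivially on $D$. So $\mathcal G$ is finite.

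By Minkowski's lemma, $\ker\pi$ is an elementary abelian 2-group. Its eigenspaces form an orthogonal decomposition permuted by $\mathcal G$. Lemma 6(a) gives $\ker\pi\subset\{\pm1\}$.

Let $t\in G$ be an involution fixing a point $y$, and let $\tau$ lift $t$. If $\tau^2=1$, then
$$e(\tau v,v)=e(v,\tau v)=-e(\tau v,v),$$
so $e(\tau v,v)=0$ for all $v\in T$. But $\langle t[x,y],[x,y]\rangle=1$ when $tx\ne x$. Therefore $\tau^2=-1$.

Thus $T$ is free of rank $g$ over $\mathbb Z_2[\sqrt{-1}]$, and $\dim(t-1)V=g$. This dimension is at most the number of 2-cycles of $t$. So $t$ fixes at most $n-2g\le2$ points.

If $n$ is odd, every involution of $G$ has a fixed point, so $-1$ is the only possible involution of $\mathcal G$. Its Sylow 2-subgroups are then cyclic or generalized quaternion, which gives the last assertion. ∎

## 5. Theorem A: (2) implies (1)

### 5.1. Almost simple groups

Replace $G$ by its socle, listed in (F1). Each group in that list satisfies Lemma 4(a) or (b), and is good by (F3). So $D$ is central simple, say of dimension $m^2$.

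**Step 1: $m\in\{1,2g\}$.** The following groups have a free subgroup of order $N$ with $N^2>2g+1$, so Lemma 7 applies.

| Group | $N$ |
|---|---|
| $A_n$; $\mathrm{PSL}_2(q)$, $q$ even; the listed groups of degree $11,12,23,24$ | $2g+1$ |
| $M_{22}$ | $7$ |
| $A_7$ of degree 15 | $5$ |
| $\mathrm{PSL}_k(q)$, $k\geq 3$, $n$ odd (a Singer subgroup) | $n/\gcd(k,q-1)$ |

Next let $G=\mathrm{PSL}_k(q)$ with $n$ even. Then $q$ and $j=k-1\ge3$ are odd. Put $M=(q^j-1)/(q-1)$, which is odd, so that $2g+1=qM$. Let $N$ be the largest divisor of $M$ prime to $q-1$.

The subgroup of order $N$ in $\mathbb F_{q^j}^\times$ acts with determinant one on $\mathbb F_{q^j}\oplus\mathbb F_q$, trivially on the second summand. Its nonidentity elements lie outside $\mathbb F_q$, so each fixes just one projective point. It is therefore free.

For a prime $\ell$ dividing both $M$ and $q-1$, we have $v_\ell(M)=v_\ell(j)$. Hence $t=M/N$ divides $j$. The required inequality $N^2>qM$ is equivalent to $M>qt^2$.

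* For $j\ge5$ it holds, because $M/q>3^{j-2}\ge j^2$.
* For $j=3$ it can fail only if $t=3$ and $q^2+q+1\le9q$, which forces $q=7$. Then $N=19$ and $2g=2\cdot199$. Lemma 7 excludes $m=2$ and $m'=2$, so again $m\in\{1,2g\}$.

Finally let $G$ be $\mathrm{Sz}(q)$ or $\mathrm{PSU}_3(q)$ with $q$ even. Then $2g=n-1=2^a$ with $a\ge6$. By Zsigmondy's theorem, there is a prime $\ell$ modulo which 2 has order $2a$. It divides $n$. It does not divide the order of a point stabilizer, which is a divisor of $q^3(q^2-1)$. A subgroup of order $\ell$ is therefore free. Since $m\mid2^a$ and $m^2\equiv1\pmod\ell$, we get $m\in\{1,2^a\}$.

**Step 2: $m\neq2g$.** We apply Lemma 8. For $\mathrm{PSL}_2(q)$, $\mathrm{Sz}(q)$ and $\mathrm{PSU}_3(q)$ with $q$ even, the degree is odd. Their Sylow 2-subgroups have order at least 8 and noncyclic centre, so are neither cyclic nor dihedral.

Every other listed group has an involution with at least three fixed points:

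* In $A_n$, take a double transposition.
* In $\mathrm{PSL}_k(q)$, take a transvection for even $q$ and $\mathrm{diag}(-1,-1,1,\dots,1)$ for odd $q$.
* The remaining groups, of degrees $11,12,15,22,23,24$, have involutions fixing $3,4,3,6,7,8$ points respectively [At].

Thus $m=1$ and $R=\mathbb Z$.

### 5.2. Affine groups

Let $G=B\rtimes G_0$ with $B=\mathbb F_2^d$ and $d\ge3$. Now $g=2^{d-1}-1$ is odd and prime to $2^d-1$.

**Step 1: reduction.** We may assume that $G_0$ is one of:

* **(a)** a subgroup of $\mathrm{\Gamma L}_1(2^d)$ transitive on $B\setminus0$;
* **(b)** $L=\mathrm{SL}_k(q)$ with $k\ge3$, or $A_7$ with $d=4$;
* **(c)** $L\times C$, where $L=\mathrm{Sp}_k(q)$ or $G_2(q)$, $q>2$, and $1\ne C\le\mathbb F_q^\times$.

Indeed, $A_6$ preserves an alternating form. By (F2), it remains to consider $G_0$ with normal subgroup $L=\mathrm{Sp}_k(q)$, including $\mathrm{SL}_2(q)$, or $L=G_2(q)'$. The $L$-invariant $\mathbb F_q$-bilinear forms make up a line $\mathbb F_q\omega$, with $\omega$ alternating. The group $G_0$ acts semilinearly on this line.

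If $G_0\cap\mathrm{GL}_k(q)$ fixed $\omega$, Hilbert's Theorem 90 would give a nonzero $G_0$-fixed element of the line. Its trace to $\mathbb F_2$ would make $G$ exceptional. So some linear $h\in G_0$ multiplies $\omega$ by $\lambda^2\ne1$, and in particular $q>2$.

Then $\lambda^{-1}h\in\mathrm{Sp}_k(q)$ normalizes $L$, hence lies in $L$. For $G_2(q)$ this uses its maximality in $\mathrm{Sp}_6(q)$ [BHR]. Thus $G_0\supset L\times\langle\lambda\rangle$, and we shrink to this subgroup.

**Step 2: $G$ is good.** This holds by definition for $G_0=A_7$, so exclude that case. Lemma 4 gives $\mathrm{End}_G(V)=\mathbb F_2$. In case (a), use the subgroup $G_0\cap\mathbb F_{2^d}^\times$, which is nontrivial because $2^d-1>d$.

Let $H\le G$ have index 2 or index dividing $g$. Then $H\supset B$, since $B$ is a minimal normal 2-subgroup of order greater than 2. Write $H=B\rtimes H_0$. The index is prime to $2^d-1$, so $H_0$ is transitive on $B\setminus0$. In case (a), $H_0$ is again of kind (a), as required.

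In cases (b) and (c), coprimality gives $H_0=(H_0\cap L)\times C$, where $C=1$ in (b). The index is odd because $L$ is perfect. By Tits' lemma [Se, (1.6)], a proper odd-index subgroup of $L$ lies in a proper parabolic subgroup. It therefore preserves a nonzero proper $\mathbb F_q$-subspace. Transitivity of $H_0$ excludes this, so $H=G$.

By Lemma 6, all stable subalgebras are central simple. Write $\dim D=m^2$.

**Step 3: $\mathcal O=\pi^{-1}(B)$ acts trivially on $D$.** First, $G_0$ has a free subgroup of prime order at least 5. For $d\ne6$, use a Zsigmondy prime of $2^d-1$; an element of that order acts irreducibly on $B$. For $d=6$, a Sylow 7-subgroup of $G_0$ fixes no nonzero vector. Either it has order 7 and is free, or it is conjugate to $\mathbb F_8^\times\times\mathbb F_8^\times$, whose diagonal is free.

The fixed algebra $D^{\mathcal O}$ and its centralizer $A$ in $D$ are stable, hence central simple. Therefore $D=D^{\mathcal O}\otimes A$ and $A^{\mathcal O}=\mathbb Q$.

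The action of $\mathcal O$ on $A_W$ thus comes from an irreducible projective representation of a finite 2-group. So the degree of $A$ is a power of 2. It divides $2g$, hence is 1 or 2. Lemma 7, with the free subgroup just found, excludes 2.

Thus $D=D^{\mathcal O}$. In particular $R/2R\subset\mathrm{End}_B(V)\neq\mathrm{End}(V)$, so $m<2g$.

**Step 4: $m=1$.** Suppose a normal subgroup of $\mathcal G$ acts on $D$ through a cyclic group, generated by conjugation by $u$. Its fixed algebra is stable and has $u$ in its centre. Hence $u\in\mathbb Q$, and the subgroup acts trivially.

In case (a), $\mathcal G/\mathcal O=G_0$ is metacyclic. Applying this observation twice gives $D=D^{\mathcal G}=\mathbb Q$.

The groups $\mathrm{SL}_k(q)$, $\mathrm{Sp}_k(q)\supset\mathrm{SL}_2(q^{k/2})$ and $A_7$ have free subgroups of orders $(q^k-1)/(q-1)$, $q^{k/2}+1$ and $5$ respectively. In each case $N^2>2^d-1$, so Lemma 7 gives $m=1$.

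The group $G_2(q)$ contains $\mathrm{SL}_3(q)$, acting on $B$ as the natural module plus its dual. It also contains $\mathrm{SU}_3(q)$, acting naturally. Their Singer subgroups are free, of coprime orders $q^2+q+1$ and $q^2-q+1$.

Suppose $m>1$. As also $m'>1$, Lemma 7 gives $m,m'>q^2$ and $q^4+q^2+1\mid m+m'$. But $(m-q^2)(m'-q^2)>0$ and $mm'<q^6$ imply $m+m'<q^4+q^2$, a contradiction.

This proves that (2) implies (1). ∎

## 6. Theorem A: (1) implies (2)

Let $G$ be primitive, and either exceptional or not 2-transitive. We construct $X$ of type $G$ with $\mathrm{End}(X)\ne\mathbb Z$.

### 6.1. Subgroups of $\mathrm{AGL}_d(p)$ and $\mathrm{P\Gamma L}_2(p^r)$, $p$ odd

In the affine case, take as roots the elements
$$t_0+\sum v_it_i\in\mathbb F_p(t_0,\dots,t_d),\qquad v\in\mathbb F_p^d.$$
In the projective case, with $q=p^r$, take
$$\frac{t_1u+t_2v}{t_3u+t_4v}\in\mathbb F_q(t_1,\dots,t_4),\qquad (u:v)\in\mathbb P^1(\mathbb F_q).$$

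The group $\mathrm{AGL}_d(p)$, respectively $\mathrm{\Gamma L}_2(q)$, acts on this field and permutes the roots naturally. Over the fixed field of $G$, respectively of its preimage, we obtain $f$ with Galois group $G$.

A Möbius transformation of order $p$ preserves the set of roots. So the curve has a geometric automorphism of order $p$, and $\mathrm{End}(J_f)\ne\mathbb Z$.

### 6.2. The remaining groups preserve a second alternating form

We show that $G$ preserves an alternating form on $V$ other than $0$ and $\langle\,,\rangle$.

If $G$ is exceptional, it has even degree and preserves a nontrivial two-graph. For (E2), take $c(x,y,z)=\omega(x+y,x+z)$, with $\omega$ the invariant form. For the remaining groups in (E3), these are the unitary, Ree, symplectic and sporadic two-graphs of [Ta].

Every pair lies in the same number $a$ of triples. Summing (1) over $w$, for a triple outside the two-graph, shows that $3a$ is even. Hence $\beta(\Omega,[y,z])=a=0$ in $\mathbb F_2$, and the associated form descends to $V$.

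Now suppose $G$ is not 2-transitive. If it is transitive on 2-subsets, it has odd order. It is then solvable, hence affine, and §6.1 applies.

Otherwise $G$ preserves a regular graph that is neither empty nor complete. Its adjacency form on $E$ is alternating, and descends to $V$ by regularity. The function $c$ counts the edges in a triple modulo 2. If it were constant on 3-subsets, the graph or its complement would be complete bipartite, contradicting primitivity.

### 6.3. Lifting to a lattice

We now have a nonscalar $\theta\in\mathrm{End}_G(V)$ with $\langle\theta v,v\rangle=0$ for all $v$. Every polynomial in $\theta$ satisfies the same identity. So we may assume that $\theta$ is idempotent, generates a field, or has square zero.

We construct a unimodular symplectic lattice $\Lambda$ with $\Lambda/2\Lambda=V$, and a nonscalar self-adjoint $\Theta\in\mathrm{End}(\Lambda)$ diagonalizable over $\mathbb R$, such that:

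> The reduction of the centralizer $\Delta$ of $\Theta$ in $\mathrm{Sp}(\Lambda)$ contains $G$.

*Idempotent case.* Lift the two orthogonal summands of $V$, and let $\Theta$ be a projection. Use the surjectivity of $\mathrm{Sp}_{2a}(\mathbb Z)\to\mathrm{Sp}_{2a}(\mathbb F_2)$.

*Field case.* Let $\mathbb F_2[\theta]=\mathbb F_{2^b}$. The form on $V$ is the trace of an alternating $\mathbb F_{2^b}$-form, and $G\subset\mathrm{Sp}_{2a}(2^b)$ with $ab=g$. Choose a totally real field of degree $b$ in which 2 is inert, with ring of integers $O$ and different $\mathfrak d$.

Take $\Lambda=O^a\oplus(\mathfrak d^{-1})^a$ with the trace of the standard symplectic form, and let $\Theta\in O$ generate the field. The upper and lower block unipotent matrices in $\Delta$ reduce to generators of $\mathrm{Sp}_{2a}(2^b)$.

*Square-zero case.* Put $I=\theta V$, so that $I\subset I^\perp=\ker\theta$. The form $\beta=\langle\theta\,\cdot,\cdot\rangle$ is symplectic on $V/I^\perp$; write $\dim I=2a$. Choosing an isotropic complement to $I^\perp$ and a $\beta$-symplectic basis of it shows that $g$ and $a$ determine $(V,\theta)$ up to isometry. We may therefore take
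$$\Lambda=M\perp M\perp\Lambda_0,\qquad\Theta(x,y,z)=(x+y,x+y,0),$$
with $M$ and $\Lambda_0$ unimodular and $M$ of rank $2a$. Here $\Theta^2=2\Theta$.

The group $\Delta$ contains the diagonal $\mathrm{Sp}(M)$, which induces all of $\mathrm{Sp}(V/I^\perp,\beta)$. It remains to lift the isometries acting trivially on $V/I^\perp$, or equivalently on $I$.

These are generated by the transvections $t_v$ with $v\in I^\perp$. Indeed, those transvections induce $\mathrm{Sp}(I^\perp/I)$. The products $t_vt_{v+i}$, with $i\in I$, generate the layer $\mathrm{Hom}(I^\perp/I,I)$. The $t_i$ generate the remaining group of symmetric matrices.

Every $v\in I^\perp$ lifts to $\ker\Theta$, and transvections along $\ker\Theta$ belong to $\Delta$. This completes the construction.

### 6.4. The abelian variety

Let $\mathfrak D$ be the set of complex structures in the Siegel space of $\Lambda$ that commute with $\Theta$. It is the product of the Siegel spaces of the eigenspaces of $\Theta$. Thus it is a nonempty connected complex manifold, preserved by $\Delta$.

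Let $Y$ be the Zariski closure of its image in the fine moduli space of principally polarized complex abelian varieties with level 4 structure. Then $Y$ is irreducible. By Baire's theorem, some point of $\mathfrak D$ maps to a point of $Y$ that is generic over a countable field of definition. The geometric generic fibre over $Y$ therefore has an endomorphism outside $\mathbb Z$.

The image $\Delta_4$ of $\Delta$ modulo 4 acts on $Y$, and on its universal polarized family, by changing the level structure. It acts faithfully on $F=\mathbb C(Y)(t_\gamma:\gamma\in\Delta_4)$, permuting the new variables regularly.

Galois descent gives a principally polarized $X$ over $F^{\Delta_4}$ with $\mathrm{End}(X)\ne\mathbb Z$, whose Galois image on $X[4]=\Lambda/4\Lambda$ is $\Delta_4$. After a finite extension, $X$ has type $G$. Theorem A is proved. ∎

**Proof of the Corollary.** The first item is covered by §5.1. The second holds because an exceptional group of odd degree has prime-power degree. The third and fourth follow from (F2) and cases (a) and (b) of §5.2. For the last, affine groups of odd degree $n\geq 7$ are not 3-transitive, and neither is a group preserving a nontrivial two-graph. ∎

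## 7. Proof of Theorem B

Let $X=J_f$ and replace $G$ by $S$. By compactness and Zorn's lemma, we may assume that no proper closed subgroup of $\mathcal G$ maps onto $S$. This is a profinite version of the minimal covers of [Z3].

Then $\mathcal G$ is topologically perfect, so it lies in $\mathrm{Sp}(T)$. By (F3), it has no proper open subgroup of index $\le g$, unless $S=\mathrm{PSU}_3(5)$. Lemmas 1 and 5 give
$$\dim D^{\mathcal G}\le\dim\mathrm{End}_{\mathcal G}(W)\le2.\tag{2}$$

**Step 1: $D^{\mathcal G}$ has the form asserted for $D$.** A $\dagger$-fixed element $\theta\in R^{\mathcal G}$ gives an invariant alternating form $e(\theta\,\cdot,\cdot)$. In case 1, Lemma 5 shows that the saturated lattice of such elements has rank one. So $D^{\mathcal G}$ is $\mathbb Q$ or imaginary quadratic.

In case 2, suppose $\dagger$ is nontrivial on $D^{\mathcal G}$. Choose $\theta\in R^{\mathcal G}\setminus2R$ with $\theta^\dagger=-\theta$. The form $b=e(\theta\,\cdot,\cdot)$ is symmetric, and its reduction is alternating by Lemma 5. So $b(v,v)/2\bmod2$ is an invariant quadratic form on $V$, with nonzero polar form $b\bmod 2$.

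By Lemma 3(a), $\theta\equiv1\pmod{2R}$. Then $\eta=(1+\theta)/2\in R^{\mathcal G}$ satisfies $\eta+\eta^\dagger=1$. But $\eta$ is self-adjoint modulo 2 by Lemma 5, a contradiction.

So $\dagger$ is trivial on $D^{\mathcal G}$, which is therefore $\mathbb Q$, $\mathbb Q^2$ or real quadratic. The last forces $g$ to be even, that is, $n\equiv2\pmod4$.

It remains to prove that $\mathcal G$ acts trivially on $D$.

**Step 2: $\mathcal G$ fixes the centre $Z$ of $D$.** The primitive idempotents of $Z_W^+$ cut $W$ into at most $g$ orthogonal summands. So $\mathcal G$ fixes each summand, unless $S=\mathrm{PSU}_3(5)$.

In that case $g=62$. By (F3), a nontrivial orbit would consist of 50 summands of dimension 2, with stabilizers mapping onto $A_7$. By Lemma 2(a), odd-order elements of a stabilizer act trivially on its summand.

Let $P\subset\mathcal G$ lift a Sylow 5-subgroup. Summing the $P$-translates of a nonzero vector in one such summand gives $W^P\ne0$. But $P$ has two orbits on $\Omega$, so Lemma 1(b) gives $\dim W^P=2-\delta=0$, a contradiction.

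Thus $\mathcal G$ always fixes $Z^+$. It then acts on $Z$ through an abelian group, hence trivially. By (2), $\dim Z\le2$.

Write
$$W=\bigoplus_iU_i\otimes U_i',\qquad D_W=\prod_i\mathrm{End}(U_i).$$
The group $\mathcal G$ acts projectively on each $U_i$ and each $U_i'$. **Suppose that its action on $\mathrm{End}(U_1)$ is nontrivial.**

**Step 3: the action on $\mathrm{End}(U_1')$ is also nontrivial.** Otherwise (2) gives $\dim U_1'=1$. Descend $X$ and its endomorphisms to a subfield of $\mathbb C$. Let $D_1$ be the simple factor of $D$ corresponding to $U_1$, let $Z_1$ be its centre, and let $H$ be the corresponding summand of $H_1(X,\mathbb Q)$.

Comparing dimensions gives $D_1=\mathrm{End}_{Z_1}(H)$. The complex structure on $H\otimes\mathbb R$ commutes with $D_1$, so it lies in $Z_1\otimes\mathbb R$. Hence $Z=Z_1$ is imaginary quadratic, and
$$D=\mathrm{End}_Z(H_1(X,\mathbb Q)).$$

Each Galois element $\sigma$ acts on $D$ as conjugation by some $u_\sigma\in D^\times$. For every prime $\ell$, its action $\rho_\ell(\sigma)$ on the rational Tate module differs from $u_\sigma$ by an element of the centralizer of $D$, which is $Z\otimes\mathbb Q_\ell$. Therefore
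$$[u_\sigma,u_\tau]=\rho_\ell([\sigma,\tau])\quad\text{for every }\ell.$$

This element of $D$ preserves every Tate lattice and the Weil pairing. So it is an automorphism of the principally polarized variety $X$. It follows that the image of the polarized automorphism group in $\mathrm{GL}(V)$ contains $[S,S]=S$.

By Torelli's theorem for hyperelliptic curves, that automorphism group modulo $\pm1$ is a finite subgroup of $\mathrm{PGL}_2(\mathbb C)$. Its only possible nonabelian simple section is $A_5$. Since $n\ge7$, we have $S\not\cong A_5$, a contradiction.

**Step 4: dimensions.** By Lemma 2(b) and perfectness, both $U_1$ and $U_1'$ have dimension at least $d_2(S)$. Thus $d_2(S)^2\le n-2$. By (F4), this is impossible unless $S=\mathrm{Sp}_{2d}(2)$ with $d\ge4$.

In that case we argue in the manner of Feit and Tits [FT]. The projective action on $U_1$ has finite nontrivial perfect image, so it has an irreducible summand $U$ of dimension $m>1$. Since $\dim U_1'\ge2d\geq 8$,
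$$m<2^{d-4}(2^d+1)<2^{d-2}(2^{d-1}-1).\tag{3}$$

Let $F$ be the image of $\ker\pi$ in $\mathrm{PGL}(U)$. By (3) and (F4), $F\ne1$. Since $\ker\pi$ acts trivially on $R/2R$, Minkowski's lemma shows that $F$ is elementary abelian. It is thus an $\mathbb F_2S$-module.

An equivariant projector onto $U$ lies in $(D^{\mathcal G})_W$, so it is $\dagger$-fixed by Step 1. Hence $\dagger$ induces a $\mathcal G$-equivariant involution on $\mathrm{End}(U)$. This is the adjoint for a nondegenerate bilinear form, which $\mathcal G$ preserves up to scalars.

Each element of $F$ has an isometric lift, unique up to sign. Squaring these lifts defines an $S$-invariant quadratic form $Q$ on $F$, whose polar form is the commutator pairing.

This pairing is nondegenerate. Indeed, the lifts of its radical commute. Their common eigenspaces, of which there are at most $m\le g$, are permuted by $\mathcal G$ and hence fixed. Irreducibility of $U$ forces these lifts to be scalars.

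Lifts of distinct elements of $F$ therefore afford distinct characters under conjugation by $F$, and are linearly independent. So $|F|\le m^2$, and (3) gives $\dim F<4d$.

Also $F^S=0$. An isometric lift of a fixed element is preserved by $\mathcal G$ up to sign, hence exactly by perfectness, and so is scalar. By self-duality, $F$ has no trivial quotient either.

By (F4), $F$ has at most one nontrivial composition factor. Having no trivial submodule or quotient, it is irreducible, and so is the natural module. As $S$ is transitive on its nonzero vectors and $Q$ has a nontrivial zero, $Q=0$. This contradicts nondegeneracy.

Hence $D=D^{\mathcal G}$, and Step 1 completes the proof. ∎
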